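\documentclass[twocolumn,aps,prl,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\aver}[1]{\langle #1 \rangle}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}
\title{Exact laws for variable size probing of DLA clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension $D=1.7100(2)$ of diffusion limited aggregation (DLA) was
obtained by probing clusters with particles of radius $\delta$ and
extrapolating to $\delta=0$ with an empirical fit. We replace the fit by
exact inequalities. For every connected cluster the effective radius is
concave in $\delta$ and its logarithm is convex in $\ln(1+\delta)$, so two
probe sizes bracket the limit. For off-lattice DLA with $N$ particles we
prove, with no scaling hypothesis, that the probe shifts the fitted $1/D$ by
$O\big((1+\delta)\sqrt{\ln N/N}\big)$ in root mean square. For the effective
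radius at $N=5\cdot10^7$, the error of the two-probe extrapolation is at
most about $2\cdot10^{-5}$ in $D$. Fluctuations and corrections to scaling
that decay more slowly than our bound survive the limit $\delta\to0$.
\end{abstract}

\maketitle

Electrodeposits, mineral dendrites, discharge patterns and viscous fingers
all advance at a rate set by a harmonic field. Their common model is
diffusion limited aggregation (DLA)~\cite{WS}, in which Brownian particles
arrive one at a time and stick where they first touch the cluster. The main
characteristic of the resulting pattern is its fractal dimension $D$. No
exact value is known, so the theory depends on measurements, and these are
only as good as the control of their systematic errors.

In the plane, the rigorous range is $3/2\le D\le2$. The lower bound is
Kesten's~\cite{Kesten,LS}, and it is still open whether the radius grows
faster than the square root of the mass~\cite{DJ}. Simulations give
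$D\approx1.71$, with a leading correction to scaling of order $N^{-0.33}$
for $N$ particles~\cite{SBBS}.

The dimension is usually fitted from $R\propto N^{1/D}$, where the radius
$R$ is an average over the harmonic measure. Menshutin, Shchur and
Vinokur~\cite{MSV,MSV2} sampled this measure with probes of variable radius
$\delta$. They extrapolated with the ansatz
\be
D(N,\delta)=D(N)+A\delta^\beta
\label{ansatz}
\ee
and obtained $D=1.7100(2)$. Menshutin and Shchur~\cite{MS} later preferred
a straight line for small $\delta$. They noted that they had no analytic
treatment of the probe, and argued from a data collapse that a smaller probe
acts like a larger cluster.

In this Letter we supply such a treatment. We prove inequalities that fix
the form of the $\delta$ dependence, and we bound its amplitude using the
growth rule alone. The result is an extrapolation with no fitting parameter
and a proven error. We report no simulation and no new digits of $D$.

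The particles are discs of unit radius with centers $x_1=0,x_2,\dots$. Let
$K_n(s)$ be the union of the closed discs of radius $s$ about
$x_1,\dots,x_n$, so that the cluster is $K_n=K_n(1)$. The center of a probe
of radius $\delta$ stops on $K_n(1+\delta)$, and its law $q_{n,\delta}$ is
the harmonic measure of that set from infinity. The next center $x_{n+1}$ is
drawn from $q_{n,1}$. We write $\aver{\cdot}$ for the ensemble average and
$\aver{\cdot}_n$ for the average given the first $n$ particles. The
deposition radius and the effective radius, both used in Ref.~\cite{MSV2},
are
\[
R_{dep}=\int|z|\,dq_{n,\delta},\qquad
\ln R_{eff}=\int\ln|z|\,dq_{n,\delta}.
\]
Put $L_n(\delta)=\ln R_{eff}(n,\delta)$, $L_n=L_n(0)$ and $c_n=e^{L_n}$.
The biases caused by the probe are
\[
b_n(\delta)=L_n(\delta)-L_n,\qquad
\varepsilon_n(\delta)=\ln\frac{R_{dep}(n,\delta)}{R_{dep}(n,0)}.
\]

We prove three statements.

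(i) {\it For every connected cluster, $R_{eff}(n,\delta)$ is a concave
function of $\delta\ge0$ with slope at least $1$, and $L_n(\delta)$ is a
convex function of $\ln(1+\delta)$.}

(ii) {\it Let $\phi(\delta)=\max\{\delta,\log_2(1+\delta)\}$. For DLA, all
$\delta>0$ and all $1\le M<N$,}
\be
\sum_{n=M}^{N-1}\aver{b_n(\delta)^2}\le
\phi(\delta)^2\,(\ln3)\,\aver{L_N-L_M}.
\label{main}
\ee

(iii) {\it In the same range, with an absolute constant $C$,}
\be
\sum_{n=M}^{N-1}\aver{\varepsilon_n(\delta)^2}\le
C(1+\delta)^2\big(1+\aver{L_N-L_M}\big).
\label{dep}
\ee

Parts of (i) are classical. The bound on the slope follows from
Pommerenke's inequality $\cp(A+B)\ge\cp A+\cp B$ for the logarithmic
capacity of continua~\cite{Pom}. That inequality also gives concavity when
the cluster is convex. The convexity in $\ln(1+\delta)$ is a case of
Yamaguchi's theorem~\cite{Yam}. We have not found the concavity for
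nonconvex sets in the literature. Its analogue for the square root of the
area is due to Fradelizi and Marsiglietti~\cite{FM}. Behind (ii) and (iii)
lies Halsey's idea~\cite{Halsey} that a new particle raises the logarithm of
the capacity by the square of the local field. Losev and Smirnov~\cite{LS}
made this rigorous on the lattice and used it to bound the growth rate.

We use standard potential theory~\cite{Ransford}. The Green function with
pole at infinity,
\[
G_{n,\delta}(z)=\int\ln|z-w|\,dq_{n,\delta}(w)-\ln\cp K_n(1+\delta),
\]
is nonnegative and vanishes on $K_n(1+\delta)$ and in its holes. Setting
$z=0$ shows that $R_{eff}$ is the capacity of $K_n(1+\delta)$. A continuum
has diameter at most four times its capacity, and a disc has the least
capacity for a given area. With Jensen's inequality, and with
$K_n\subset\{|z|<2n\}$, this gives
\be
\sqrt n\le c_n\le2n,\qquad c_n\le R_{dep}(n,\delta)\le4c_n+\delta .
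\label{basic}
\ee
For two of our sets $K\subset K'$, we integrate $G_K$ against $q_{K'}$ and
use $G_{K'}=0$ on $K$ to get
\be
\ln\cp K'-\ln\cp K=\int G_K\,dq_{K'}.
\label{recip}
\ee
The Dirichlet energy is normalized as
${\cal E}(v)=\frac1{2\pi}\int|\nabla v|^2dA$.

We begin the proof of (i) with the convexity. Fix the cluster, drop the
index $n$, and put $c(s)=\cp K(s)$. For complex $\zeta\ne0$ consider
\[
\max\ \frac{2}{k(k-1)}\sum_{1\le i<j\le k}
\ln\big|y_i-y_j+\zeta(u_i-u_j)\big|,
\]
where the $y_i$ range over the centers and $|u_i|\le1$. This is a continuous
maximum of subharmonic functions of $\zeta$, and it depends only on
$|\zeta|$. It is therefore convex in $\ln|\zeta|$. By the Fekete--Szeg\H{o}
theorem it tends to $\ln c(|\zeta|)$ as $k\to\infty$. Hence $\ln c$ is
convex in $\ln s$, and in particular continuous.

For the concavity, fix $s>1$. Let $\Omega$ be the unbounded component of the
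complement of $K(s)$, let $G$ be its Green function, and let $f$ map
$|w|>1$ conformally onto $\Omega$ with $f(\infty)=\infty$. We use the
coordinates $z=f(e^{\lambda+i\theta})$, in which $\lambda=G(z)$. Put
\[
P=|\nabla G|=\frac{e^{-\lambda}}{|f'|},\qquad
{\bf e}=\frac{\nabla G}{P},\qquad \kappa=\operatorname{div}{\bf e}.
\]
Then $P^2dA=d\lambda\,d\theta$, and $\operatorname{div}(P{\bf e})=0$ gives
$\kappa=-\partial_\lambda P$. Let $p(\lambda)$ and
$m(\lambda)=-p'(\lambda)$ be the averages of $P$ and $\kappa$ over $\theta$.
The function $1/f'$ is analytic in $|w|>1$, including infinity. Its mean
modulus $e^\lambda p(\lambda)$ is therefore nonincreasing, with limit
$1/c(s)$. Thus
\be
m(\lambda)\ge p(\lambda)>0,\qquad p(0)\ge1/c(s).
\label{mp}
\ee

The boundary of $\Omega$ consists of finitely many circular arcs. At each
corner $\Omega$ lies outside two distinct discs of equal radius, so its
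opening angle $\alpha$ is less than $\pi$. A M\"obius map straightens both
arcs. The expansion of $G$ in the resulting wedge gives
$|\nabla G|=O(r^{\pi/\alpha-1})$ and $|\nabla^2G|=O(r^{\pi/\alpha-2})$ at
distance $r$ from the corner. In a cusp the wedge becomes a strip and the
decay is exponential. So $G$ is Lipschitz and $p(0)$ is finite. Since
$|\kappa|P\le|\nabla^2G|$, and $|\nabla^2G|=O(|z|^{-2})$ at infinity, we
also have
\be
\iint\kappa^2\,d\lambda\,d\theta\le\int_\Omega|\nabla^2G|^2dA<\infty .
\label{H2}
\ee

We now build a trial function for $K(s+t)$, where $|t|<s-1$ and
$|t|p(0)\le1/2$. Let $U(z)$ be the minimum of $G$ over the disc
$|y-z|\le|t|$ if $t>0$, and the maximum if $t<0$. Then $U$ is Lipschitz and
vanishes on $K(s+t)$. Suppose that $U$ is positive and differentiable at
$z$, and let $y$ be an extremal point. As $G$ has no critical points in
$\Omega$, the point $y$ lies on the rim of the disc and
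$z=y+t\,{\bf e}(y)$. The function $z'\mapsto G(y+z'-z)$ touches $U$ at $z$
from one side, so $\nabla U(z)=\nabla G(y)$. Because ${\bf e}$ has unit
length, its derivative has zero determinant, and the Jacobian of
$y\mapsto y+t\,{\bf e}(y)$ is exactly $1+t\kappa$.

Following the method of prescribed level lines~\cite{PS}, take $v=F(U)$.
Here $F(0)=0$, $F'=1/(1+tp)$ on $(0,\Lambda)$, and $F'=0$ beyond $\Lambda$.
The area formula, which does not require the map to be one-to-one, gives
\begin{align}
{\cal E}(v)&\le\frac1{2\pi}\iint F'^2\,|1+t\kappa|\,d\lambda\,d\theta
\nonumber\\
&=\int_0^\Lambda F'^2\,(1+tm+\eta)\,d\lambda .
\label{energy}
\end{align}
Here $\eta(\lambda)$ is twice the $\theta$ average of the negative part of
$1+t\kappa$. By (\ref{H2}),
\be
\int_0^\infty\eta\,d\lambda\le
\frac{t^2}{\pi}\iint_{|t\kappa|>1}\kappa^2\,d\lambda\,d\theta=o(t^2).
\label{eta}
\ee

The function $v$ equals $F(\Lambda)$ on and outside a circle $|z|=\rho$ with
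$\ln\rho=\Lambda+\ln c(s)+o(1)$ as $\Lambda\to\infty$. Let $\tilde G$ be the
Green function of $K(s+t)$. Green's formula turns
$\int_{|z|<\rho}|\nabla(v-\tilde G)|^2dA\ge0$ into
\[
{\cal E}(v)-2F(\Lambda)+\ln\rho-\ln c(s+t)+o(1)\ge0 .
\]
We insert (\ref{energy}), use $(1-F')^2=t^2p^2F'^2$, and let
$\Lambda\to\infty$:
\begin{align*}
\ln\frac{c(s+t)}{c(s)}
&\le\int_0^\infty\frac{t^2p^2+tm+\eta}{(1+tp)^2}\,d\lambda\\
&\le\int_0^\infty\frac{tm}{1+tp}\,d\lambda+4\int_0^\infty\eta\,d\lambda .
\end{align*}
The second step uses $p^2\le pm$ from (\ref{mp}). Since $m=-p'$, the first
integral on the last line equals $\ln(1+tp(0))$. With (\ref{eta}) we obtain,
for both signs of $t$,
\be
c(s+t)\le c(s)\,[1+tp(0)]+o(t^2).
\label{support}
\ee
Hence $\limsup_{t\to0}[c(s+t)+c(s-t)-2c(s)]/t^2\le0$ at every $s>1$. A
continuous function with this property is concave~\cite{Zyg}. Concavity in
$s$ and convexity of $\ln c$ in $\ln s$ together exclude kinks. Then
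(\ref{support}) and (\ref{mp}) give $c'(s)=c(s)p(0)\ge1$, which proves (i).

The logarithmic slope is the second moment of the density of harmonic
measure along the boundary, $p(0)=2\pi\oint(dq/dl)^2dl$. Only the
connectedness of $K(s)$ was used. Approximation by finite sets of centers
therefore extends the concavity to the parallel sets of any planar
continuum.

By (i), $b_n$ is concave in $\delta$, convex in $\ln(1+\delta)$, and zero at
$\delta=0$. So $b_n/\delta$ is nonincreasing and $b_n/\ln(1+\delta)$ is
nondecreasing. For every cluster and every $\delta$, then,
\be
\min\{\delta,\log_2(1+\delta)\}\le\frac{b_n(\delta)}{b_n(1)}\le\phi(\delta).
\label{shape}
\ee
The local exponent of the bias satisfies
\[
\frac{\delta}{(1+\delta)\ln(1+\delta)}\le
\frac{d\ln b_n}{d\ln\delta}\le1 .
\]
It tends to $1$ as $\delta\to0$, uniformly in the size and shape of the
cluster. For $R_{eff}$ this justifies the linear fit of Ref.~\cite{MS} at
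small $\delta$.

The same two properties bracket the limit. Let $0<\delta_1<\delta_2$ and
$\Delta=L_n(\delta_2)-L_n(\delta_1)$. Comparing the slopes of chords gives
\be
\frac{\delta_1\,\Delta}{\delta_2-\delta_1}\le b_n(\delta_1)\le
\frac{\ln(1+\delta_1)\,\Delta}{\ln(1+\delta_2)-\ln(1+\delta_1)} .
\label{bracket}
\ee
The two smallest probes of Ref.~\cite{MSV} have radii $0.1$ and $0.3$. For
these, the coefficients of $\Delta$ in (\ref{bracket}) are $0.5$ and
$0.5705\ldots$, and (\ref{shape}) gives $\Delta\le0.279\,b_n(1)$. The
combination
\be
L_n^*=L_n(0.1)-0.535\,[L_n(0.3)-L_n(0.1)]
\label{star}
\ee
therefore satisfies $|L_n^*-L_n|\le0.01\,b_n(1)$ on every cluster.

We turn to (ii), where the growth rule enters. Write $G_n=G_{n,0}$.
Equation~(\ref{recip}) shows that the bias of a unit probe is the mean
potential at the next particle:
\be
b_n(1)=\aver{G_n(x_{n+1})}_n .
\label{next}
\ee
Let $\sigma$ be the uniform probability measure on the rim of the new disc.
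This disc touches an old one, its parent. With the origin at the center of
the parent, the Green function of the parent's exterior is
$\ln|1-z\bar w|-\ln|z-w|$. Let $V$ be the potential of $\sigma$ for this
kernel. The two centers are at distance $2$, so the mean value property
gives
\[
{\cal E}(V)=\int V\,d\sigma=\ln(2^2-1)=\ln3 .
\]
Let $Y$ be bounded, of finite energy, and zero on the parent. Then
$\int Yd\sigma=\frac1{2\pi}\int\nabla Y\cdot\nabla V\,dA$, and the
Cauchy--Schwarz inequality yields
\be
\Big(\int Y\,d\sigma\Big)^2\le(\ln3)\,{\cal E}(Y).
\label{trace}
\ee

Take $Y=G_n-G_{n+1}$. It vanishes on $K_n$ and equals $G_n$ on the new disc,
where $G_n$ is harmonic. Thus $\int Yd\sigma=G_n(x_{n+1})$. Since
$-\nabla^2Y=2\pi(q_{n+1,0}-q_{n,0})$, Eq.~(\ref{recip}) gives
${\cal E}(Y)=\int G_n\,dq_{n+1,0}=L_{n+1}-L_n$. At every step of every
realization, therefore,
\be
G_n(x_{n+1})^2\le(\ln3)\,(L_{n+1}-L_n).
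\label{step}
\ee
We apply Jensen's inequality to (\ref{next}) and sum (\ref{step}) over $n$.
This is (\ref{main}) for $\delta=1$, and (\ref{shape}) extends it to all
$\delta$. The constant $\ln3=1.098\ldots$ in (\ref{step}) is nearly optimal,
since the first step already requires $\ln^22/\ln(\pi/2)=1.06\ldots$.

The deposition radius need not be monotone in $\delta$, and (iii) needs a
separate argument. Put $H_\delta=G_n-G_{n,\delta}\ge0$, so that
$H_\delta(\infty)=b_n(\delta)$. We first show that, at every point,
\be
H_\delta\le18(1+\delta)H_1\qquad(\delta\le c_n).
\label{transfer}
\ee
For $\delta\le1$ this holds because $H_\delta\le H_1$. Let
$1<\delta\le c_n$. By the maximum principle it suffices to consider
$z\in K_n(1+\delta)$, where $H_\delta=G_n$. We may assume that
$G_{n,1}(z)>0$, since otherwise $H_1(z)=G_n(z)$.

For $|u|\le1$ the maximum principle gives $G_{n,1}(z)\le G_n(z+u)$. Koebe's
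one-quarter theorem, applied to the exterior map of $K_n$ on the disc of
radius $|w|-1$ about $w$, gives
\[
|\nabla G_n|\ge\frac{1-e^{-G_n}}{4d},
\]
where $d$ is the distance to $K_n$. Follow the steepest descent of $G_n$
from $z$ for unit length. Along this path $d\le2\delta$ and
$G_n\le\ln[(4c_n+\delta)/c_n]\le\ln5$, so
$|\nabla\ln G_n|\ge1/(17\delta)$. Consequently
$G_{n,1}(z)\le e^{-1/(17\delta)}G_n(z)$. This gives
$H_1(z)\ge G_n(z)/(18\delta)$ and proves (\ref{transfer}).

Next we divide the times with $c_n\ge\delta$ into stages
$2^j\le c_n<2^{j+1}$. Within a stage put $\rho=10\cdot2^j$, so that
$K_n(1+\delta)$ lies in $|z|<\rho$. Let $d\mu=dA/(2\pi|z|)$ on this disc.
The total mass of $\mu$ is $\rho$, and for $|w|\le\rho$
\be
\int\ln|z-w|\,d\mu(z)=|w|+\rho\ln\rho-\rho .
\label{mu}
\ee
Integrating $H_\delta$ against $\mu$ gives the exact relation
\[
R_{dep}(n,\delta)-R_{dep}(n,0)=\rho\,b_n(\delta)-\int H_\delta\,d\mu .
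\]
Let $g_n(z,w)$ be the Green function of the outer domain of $K_n$, extended
by zero, and put $W_n=\int g_n(\cdot,w)\,d\mu(w)$. We have
$H_1=\int g_n(\cdot,w)\,dq_{n,1}(w)$, because both sides are bounded, vanish
on the boundary and have the same Laplacian. Hence
$\int H_1d\mu=\aver{W_n(x_{n+1})}_n$. Both deposition radii are at least
$c_n\ge\rho/10$, so (\ref{transfer}) yields
\be
|\varepsilon_n|\le180(1+\delta)
\big[b_n(1)+\rho^{-1}\aver{W_n(x_{n+1})}_n\big].
\label{eps}
\ee

Let $I_n=\int W_n\,d\mu={\cal E}(W_n)$, and define $W_{n+1}$ and $I_{n+1}$
with the same $\mu$. Since $W_{n+1}$ vanishes on $K_n$, Green's formula
gives $\frac1{2\pi}\int\nabla W_n\cdot\nabla W_{n+1}\,dA=I_{n+1}$. Thus
${\cal E}(W_n-W_{n+1})=I_n-I_{n+1}$. On the new disc the density of $\mu$ is
at most $1/2\pi$, so $W_n(x_{n+1})\le\int W_n\,d\sigma+1/4$. Applying
(\ref{trace}) to $Y=W_n-W_{n+1}$, we find
\be
W_n(x_{n+1})^2\le2(\ln3)(I_n-I_{n+1})+\tfrac18 .
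\label{Wstep}
\ee

The differences $I_n-I_{n+1}$ telescope within a stage, so it remains to
bound $I_n$. As a function of $w$, the quantity
$g_n(z,w)+\ln|z-w|-G_n(w)$ is bounded and harmonic in the outer domain. For
$|z|\le\rho$ its boundary values are at most $\ln2\rho$. For $|w|\le\rho$ we
also have $G_n(w)\le\ln(2\rho/c_n)\le\ln20$. Hence
$g_n(z,w)\le\ln(40\rho/|z-w|)$ on the support of $\mu$, and (\ref{mu}) gives
\[
I_n\le(\tfrac12+\ln40)\rho^2<5\rho^2 .
\]

We now square (\ref{eps}), use Jensen's inequality and (\ref{Wstep}), and
sum over $M\le n<N$. The terms $b_n(1)^2$ are bounded by (\ref{main}). The
energy differences contribute a bounded amount per stage, and there are at
most $2+(L_N-L_M)/\ln2$ stages. The term $1/8$ contributes a multiple of
$\sum\aver{c_n^{-2}}$. This too is bounded by (\ref{main}), because (i)
gives $b_n(1)\ge\ln(1+1/c_n)\ge(\ln2)/c_n$. Finally, the omitted times with
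$c_n<\delta$ have $n<\delta^2$ and $|\varepsilon_n|\le\ln(5\delta/\sqrt n)$,
by (\ref{basic}). Comparison with an integral shows that they contribute at
most $5\delta^2$. This proves (iii).

These bounds carry over to the measured dimension. For one cluster, let
$1/D(N,\delta)$ be the least squares slope of $\ln R(n,\delta)$ against
$\ln n$ over all $n\le N$. This is the dense version of the linear grid of
Ref.~\cite{MSV2}. The slope equals $\sum_nw_n\ln R(n,\delta)$ with
deterministic weights, and $\sum_nw_n^2=1/S_N$. Here
\[
S_N=\sum_{n\le N}\Big(\ln n-\frac{\ln N!}{N}\Big)^2=N+O(\ln^2N).
\]
We apply the Cauchy--Schwarz inequality and use $L_1=0$ and
$L_{N+1}\le\ln(2N+2)$. For $R=R_{eff}$ this gives
\be
\Big\langle\Big[\frac1{D(N,\delta)}-\frac1{D(N,0)}\Big]^2\Big\rangle
\le\phi(\delta)^2\,\frac{\ln3\,\ln(2N+2)}{S_N}.
\label{Dbound}
\ee
For the combination (\ref{star}) the same bound holds with $\phi(\delta)$
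replaced by $0.01$. For $R=R_{dep}$ the right side becomes
$O\big((1+\delta)^2\ln N/N\big)$. Table~\ref{tab} evaluates (\ref{Dbound})
for the cluster size of Ref.~\cite{MSV}. The extrapolation error of
(\ref{star}) is an order of magnitude below the uncertainty quoted there.

\begin{table}
\begin{tabular}{|l|l|l|}\hline
measurement & error in $1/D$ & error in $D$\\ \hline
$\delta=3$ & $2.0\cdot10^{-3}$ & $5.6\cdot10^{-3}$\\
$\delta=1$ & $6.4\cdot10^{-4}$ & $1.9\cdot10^{-3}$\\
$\delta=0.3$ & $2.5\cdot10^{-4}$ & $7.1\cdot10^{-4}$\\
$\delta=0.1$ & $8.8\cdot10^{-5}$ & $2.6\cdot10^{-4}$\\
two probes, Eq.~(\ref{star}) & $6.4\cdot10^{-6}$ & $1.9\cdot10^{-5}$\\
no probes & $9.0\cdot10^{-4}$ & $2.7\cdot10^{-3}$\\ \hline
\end{tabular}
\caption{Proven upper bounds on the root mean square deviation from the
$\delta=0$ fit of $R_{eff}$ on the same cluster, for $N=5\cdot10^7$. The
rows with probes refer to exact harmonic averages. The last column is the
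first order conversion, by the factor $1.71^2$.}
\label{tab}
\end{table}

One can compare this with the traditional measurement, which uses only the
positions of the attached particles. Let $f$ be the exterior map of
$K_n(1+\delta)$ with $f'(\infty)>0$. The function $h(z)=f'(\infty)/f(1/z)$
is univalent in the unit disc, with $h(0)=0$ and $h'(0)=1$. Duren and
Leung~\cite{DL} proved that for such functions the coefficients of
$\ln[h(z)/z]=2\sum\gamma_kz^k$ satisfy $\sum|\gamma_k|^2\le\pi^2/6$. The
variance of $\ln|z|$ under $q_{n,\delta}$ equals $2\sum|\gamma_k|^2$, so it
is at most $\pi^2/3$. This bounds the sampling noise of a single probe. It
also shows that $\ln|x_{n+1}|-L_n(1)$ are martingale differences of variance
at most $\pi^2/3$. The slope fitted to $\ln|x_{n+1}|$ is therefore within
\[
S_N^{-1/2}\Big[\pi/\sqrt3+\sqrt{\ln3\,\ln(2N+2)}\,\Big]
\]
of $1/D(N,0)$ in root mean square. This is the last row of Table~\ref{tab}.

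How sharp is the rate $N^{-1/2}$? By (i),
$b_n(\delta)\ge\ln(1+\delta/c_n)$. If the radius scales as $N^{1/D}$, the
decay exponent of the root mean square bias thus lies between $1/2$ and
$1/D\approx0.585$. Any exponent larger than $1/2$ would imply $D<2$, which
is the open problem recalled above. The value $1/2$ also agrees with
Halsey's law $\tau(3)=D$ for the moments of the harmonic
measure~\cite{Halsey}, since $\tau(2)\ge\tau(3)/2$.

The bounds also show what the probes cannot do, for either radius. Suppose
that $\aver{1/D(N,\delta)}=1/D+a(\delta)N^{-\nu}+o(N^{-\nu})$ with
$\nu<1/2$, as for the exponent $\nu\approx0.33$ of Ref.~\cite{SBBS}. Then
$a(\delta)=a(0)$. With respect to such corrections, a smaller probe does not
act like a larger cluster. Likewise, the standard deviations of
$1/D(N,\delta)$ and $1/D(N,0)$ differ by $O(\sqrt{\ln N/N})$ at fixed
$\delta$. A variance of order $N^{-1/3}$, as reported in
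Refs.~\cite{MSV,MSV2}, is therefore asymptotically unchanged by the
extrapolation. For the mean of $1000$ clusters in Table~\ref{tab}, passing
from $\delta=1$ to $\delta=0$ changes the standard error of $D$ by at most
about $6\cdot10^{-5}$. Reference~\cite{MSV2} gives $1.70944(87)$ from
$R_{eff}$ before extrapolation. If that uncertainty is a standard error of
this kind, it survives the limit almost intact. The smaller error of
$1.7100(2)$ would then rest on the subsequent fit in $N$.

In conclusion, the limit of vanishing probe size can be taken with a proven
error and without the ansatz (\ref{ansatz}). The shape law (\ref{shape}),
the bracket (\ref{bracket}) and the explicit constants hold for the
effective radius. For the deposition radius we have proved the same decay in
$N$, with a constant that we have not optimized. The existence of $D$, its
value, and the error of the remaining extrapolation $N\to\infty$ are not
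settled here. Further digits will require control of that limit and of the
ensemble fluctuations.

\end{document}
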